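\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\let\wt=\widetilde
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Large volume viscosity in dimension three]
{From compressible to inhomogeneous incompressible flows in dimension three, for large rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Navier-Stokes equations on $\T^3$ with large volume viscosity $\nu$. We prove that regular solutions exist for as long as the limiting inhomogeneous incompressible flow is regular, and globally if that flow is global. No symmetry is assumed, and neither the velocity nor the density variations need be small. The density may be merely bounded and may vanish, provided the initial velocity is within $o(\nu^{-1/4})$ of a solenoidal field. If the density is positive and uniformly close to a continuous function, then every velocity in $L_p$, $p>3$, is admissible, whatever its divergence. Two examples show that the exponent $1/4$ and the restriction on the jumps of the density are needed for the corresponding estimates. We also show that finite energy weak solutions converge for all time, up to extraction, to weak solutions of the limit system.
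\end{abstract}

\maketitle

\section{Introduction}

We consider the barotropic Navier-Stokes system on the torus $\T^3=\R^3/\mathbb Z^3$:
\begin{equation}\label{CNS}
\begin{array}{l}
\rho_t+\div(\rho v)=0,\\[1ex]
(\rho v)_t+\div(\rho v\otimes v)-\Delta v-\nu\nabla\div v+\nabla P(\rho)=0,
\end{array}
\end{equation}
with initial data $(\rho_0,v_0)$. Here $\rho\geq0$ is the density and $v$ is the velocity. The shear viscosity is normalized to $1$, and the volume viscosity satisfies $\nu\geq1$. The pressure $P$ is any strictly increasing function in $C^1([0,\infty))$. Setting
$$e(\rho):=\rho\int_1^\rho\frac{P(s)-P(1)}{s^2}\,ds\geq0\andf\cD(v):=\|\nabla v\|_2^2+\nu\|\div v\|_2^2,$$
the energy inequality reads
\begin{equation}\label{energy}
\int_{\T^3}\Bigl(\frac12\rho|v|^2+e(\rho)\Bigr)(t)\,dx+\int_0^t\cD(v)\,ds\leq\int_{\T^3}\Bigl(\frac12\rho_0|v_0|^2+e(\rho_0)\Bigr)dx.
\end{equation}
It forces $\div v$ to vanish as $\nu\to\infty$. The expected limit is therefore the inhomogeneous incompressible system
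\begin{equation}\label{INS}
\eta_t+u\cdot\nabla\eta=0,\qquad\eta(u_t+u\cdot\nabla u)-\Delta u+\nabla\Pi=0,\qquad\div u=0.
\end{equation}

For large density variations, this limit was first justified by R.~Danchin and P.~B.~Mucha in \cite{DM-TJM}. They work on $\T^2$, with a positive density in $W^1_q$, $q>2$, and a velocity in $W^{2-2/q}_q$ such that $\nu^{1/2}\|\div v_0\|_2\leq1$. They obtain a strong solution on any given finite time interval for large $\nu$, and convergence with rate $\nu^{-1/2}$ when $\div v_0=0$. They leave aside two problems: higher dimensions, and the limit of weak solutions.

The planar theory has since been much extended. Global solutions with bounded nonnegative density and $H^1$ velocity were built in \cite{DM-rip}, and Q.~Lei and C.~Xiong \cite{LX} removed the condition on $\div v_0$. Bounded domains are treated e.g.\ in \cite{WWZ1}. In dimension three, the large time results that we know of need smallness or symmetry. The density is close to a constant in \cite{DM-AM}, the velocity is small in \cite{DM-rip}, and the flow is axisymmetric in \cite{Lei,WWZ2}. This leads to the following questions for general three-dimensional data.
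\begin{itemize}
\item For large $\nu$, does \eqref{CNS} have a regular solution for as long as \eqref{INS} has one, even if the density is rough?
\item How small must the divergence of the initial velocity be?
\item Does the limit hold for weak solutions, regardless of regularity?
\end{itemize}

Let us recall the strong solution theory for \eqref{INS}. We write $\dot u:=u_t+u\cdot\nabla u$, $\dot v:=v_t+v\cdot\nabla v$ and $Q_T:=(0,T)\times\T^3$. Assume that
\begin{equation}\label{dataA}
0\leq\rho_0\leq\rho^*,\qquad\rho_0\not\equiv0,\qquad u_0\in H^1(\T^3),\qquad\div u_0=0.
\end{equation}
By \cite[Theorem 2.2 and Remark 2.1]{DM-vac} and the time-weighted estimates stated in Section~2 of that paper, \eqref{INS} has a unique maximal solution on some interval $[0,T^*)$ such that, for $T<T^*$,
\begin{equation}\label{classA}
\begin{gathered}
0\leq\eta\leq\rho^*,\qquad\eta,\ \sqrt\eta\,u\in\cC([0,T];L_2),\qquad u\in L_\infty(0,T;H^1),\\
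\sqrt\eta\,u_t,\ \nabla^2u,\ \nabla\Pi\in L_2(Q_T),\qquad\nabla u\in L_1(0,T;L_\infty),\qquad\sqrt t\,\dot u\in L_2(0,T;H^1).
\end{gathered}
\end{equation}
(The last property follows from the bounds on $\sqrt t\,\nabla u_t$ in $L_2(Q_T)$ and on $\sqrt t\,\nabla^2u$ in $L_\infty(0,T;L_2)$, since $\int\eta\dot u\,dx=0$.) If $T^*$ is finite, then $\|\nabla u\|_2^4$ is not integrable near $T^*$. We say that a time $T>0$ is \emph{admissible} if $T<T^*$ or if $T=T^*=\infty$. In the latter case, $[0,T]$ stands for $\R_+$.

By a \emph{regular solution} of \eqref{CNS} on $[0,T]$, we mean a distributional solution of the Cauchy problem that satisfies \eqref{energy} and, for all finite $0<h<T'\leq T$,
$$\begin{gathered}
\rho\in L_\infty(Q_{T'})\cap\cC([0,T'];L_2),\qquad v\in L_2(0,T';H^1)\cap L_\infty(h,T';H^1),\\
\curl v,\quad(1+\nu)\div v-P(\rho),\quad\dot v\ \in L_2(h,T';H^1).
\end{gathered}$$
This is the type of solution considered in \cite{Hoff95,DM-rip}. Our first result deals with arbitrary bounded densities.

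\begin{thm}\label{th:1}
Assume \eqref{dataA} and let $T$ be admissible. There exist $\eps_0,C>0$, depending only on $P$, $T$, $\rho^*$ and $(\rho_0,u_0)$, with the following property. If $\nu\geq1$ and $v_0\in H^1(\T^3)$ satisfy
\begin{equation}\label{small}
\bigl(1+\cD(v_0)\bigr)\bigl(d_0^2+\nu^{-1}\bigr)\leq\eps_0\with d_0:=\|\sqrt{\rho_0}\,(v_0-u_0)\|_2,
\end{equation}
then \eqref{CNS} has a regular solution on $[0,T]$ with data $(\rho_0,v_0)$, such that
\begin{equation}\label{boundsA}
0\leq\rho\leq2\rho^*,\qquad\int_0^T\|\nabla v\|_2^4\,dt\leq C,\qquad\cD(v(t))\leq C\bigl(\min\{\cD(v_0),t^{-1}\}+\nu^{-1}\bigr).
\end{equation}
Moreover, for every finite $T'\leq T$,
\begin{equation}\label{rate}
\sup_{0<t\leq T'}\Bigl(\|\sqrt\rho\,(v-u)\|_2^2+\|\rho-\eta\|_{W^{-1}_3}^2\Bigr)+\int_0^{T'}\cD(v-u)\,dt\leq C_{T'}\bigl(d_0^2+\nu^{-1}\bigr).
\end{equation}
If $\rho_0\in W^1_3$, then $W^{-1}_3$ may be replaced by $L_2$ in \eqref{rate}.
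\end{thm}

Take $v_0=u_0+\nu^{-\alpha}w_0$ with $w_0\in H^1$. Then \eqref{small} holds for large $\nu$ if $\alpha>1/4$, and also if $\alpha=1/4$ and $w_0$ is small. The hypothesis on $\div v_0$ in \cite{DM-TJM,DM-rip} corresponds to $\alpha=1/2$.

When $\div v_0$ is of order one, an initial layer appears. The limit flow then starts from the unique field $u_0\in L_2$ such that
\begin{equation}\label{proj}
\div u_0=0\andf\rho_0(v_0-u_0)\ \hbox{ is a gradient}.
\end{equation}
For rough $\rho_0$, this field need not be in $H^1$, even if $v_0$ is smooth. In dimension two the energy space is critical, and one can do without that information. In dimension three one cannot, and we shall work in $L_p$.

\begin{thm}\label{th:2}
Let $3<p\leq6$ and $0<\rho_*\leq\rho^*$, and let $\sigma_0:\T^3\to[\rho_*,\rho^*]$ be continuous. There exists $c_0>0$, depending only on $p,\rho_*,\rho^*$ and on the modulus of continuity of $\sigma_0$, such that the following holds whenever
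\begin{equation}\label{dataB}
\rho_*\leq\rho_0\leq\rho^*,\qquad\|\rho_0-\sigma_0\|_\infty\leq c_0,\qquad v_0\in L_p(\T^3).
\end{equation}
\begin{enumerate}
\item[(i)] Let $u_0$ be given by \eqref{proj}. System \eqref{INS} has a unique maximal solution on some interval $[0,T^*)$ such that $(\eta,u)(t)\to(\rho_0,u_0)$ in $L_2$ as $t\to0$, the translates $(\eta,u)(h+\cdot)$, $h>0$, have the regularity \eqref{classA}, and, for small $t$,
\begin{equation}\label{classB}
\|u(t)\|_p+t\|\dot u,\nabla^2u,\nabla\Pi\|_p+t^{3/2}\|\nabla\dot u\|_p\leq C.
\end{equation}
\item[(ii)] Let $T$ be admissible. There exist $\nu_0$ and $C$ such that, for all $\nu\geq\nu_0$, \eqref{CNS} has a regular solution $(\rho_\nu,v_\nu)$ on $[0,T]$ with data $(\rho_0,v_0)$, satisfying
\begin{equation}\label{boundsB}
\rho_*/2\leq\rho_\nu\leq2\rho^*,\qquad\|v_\nu(t)\|_p\leq C,\qquad\cD(v_\nu(t))\leq C(t^{-1}+\nu^{-1}).
\end{equation}
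\item[(iii)] For all finite $0<h<T'\leq T$, as $\nu\to\infty$ we have $\rho_\nu\to\eta$ in $\cC([0,T'];L_2)$ and $v_\nu\to u$ in $L_\infty(h,T';L_2)\cap L_2(h,T';H^1)$.
\end{enumerate}
\end{thm}

Every positive continuous density is covered, together with every velocity in $H^1$ or in some $L_p$ with $p>3$. Both theorems give global solutions if $(\rho_0,u_0)$ is a planar datum satisfying \eqref{dataA}, since $T^*=\infty$ in that case by \cite{DM-vac}. So does Theorem \ref{th:2} if the momentum $\rho_0v_0$ is a gradient of any size, since then $u=0$.

For densities with Sobolev regularity, as in \cite{DM-TJM}, the solutions are strong and unique.

\begin{prop}\label{p:strong}
In Theorem \ref{th:1} or \ref{th:2}, assume in addition that $v_0\in H^1$ and that $\rho_0\in W^1_q$ for some $q\in(3,6)$. Then the solution that we construct satisfies, for every finite $T'\leq T$,
$$\rho\in L_\infty(0,T';W^1_q),\quad v\in L_\infty(0,T';H^1),\quad\nabla v\in L_1(0,T';L_\infty),\quad\sqrt t\,\dot v\in L_2(0,T';H^1),$$
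and it is the only regular solution with these properties.
\end{prop}

The time $T^*$ is the exact limit for bounds that are uniform in $\nu$. Indeed, by lower semicontinuity, $\liminf_{\nu\to\infty}\int_h^T\|\nabla v_\nu\|_2^4\,dt\geq\int_h^T\|\nabla u\|_2^4\,dt$, which is unbounded as $T\to T^*<\infty$. One might still hope for a single statement covering all bounded densities and all $H^1$ velocities. The next result shows that neither \eqref{boundsA} nor \eqref{boundsB} holds in that generality.

\begin{prop}\label{p:sharp}
Fix $R>0$ and consider regular solutions with $\rho\leq R$.
\begin{enumerate}
\item[(a)] There exist a positive continuous $\rho_0$ and a smooth $w_0$ with the following property. For $0\leq\alpha<1/4$ there are $L,c>0$ such that, for $\nu=4^k$ with $k$ large, any solution on $[0,L/\nu]$ with data $(\rho_0,\nu^{-\alpha}w_0)$ satisfies
$$\int_0^{L/\nu}\|\nabla v\|_2^4\,dt\geq c\,\nu^{1-4\alpha}(\log\nu)^{-8}.$$
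\item[(b)] There exist $\rho_0$ with values in $\{1,14\}$ and $v_0\in\bigcap_{r<\infty}W^1_r$ such that, for every $\tau>0$, no sequence of corresponding velocities with $\nu\to\infty$ is bounded in $L_\infty(0,\tau;L_3)$.
\end{enumerate}
\end{prop}

These examples concern the estimates, not existence. For general ill-prepared data with vacuum or large jumps, we do not know whether regular solutions exist on a time interval independent of $\nu$. Such data, as well as times beyond $T^*$, are covered by our last theorem, which answers the third question.

\begin{thm}\label{th:3}
Let $P(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma>3/2$. Assume that $0\leq\rho_0\in L_\gamma$, $\rho_0\not\equiv0$ and $\sqrt{\rho_0}\,v_0\in L_2$. Let $(\rho_\nu,v_\nu)$ be any global renormalized weak solutions of \eqref{CNS} satisfying \eqref{energy}, as constructed in \cite{Lions,FNP}. Then every sequence $\nu\to\infty$ has a subsequence along which, for all finite $T$ and $1\leq r<\gamma$,
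$$\rho_\nu\to\eta\ \hbox{ in }L_r(Q_T),\quad v_\nu\rightharpoonup u\ \hbox{ in }L_2(0,T;H^1),\quad\sqrt{\rho_\nu}\,v_\nu\to\sqrt\eta\,u\ \hbox{ in }L_2(Q_T).$$
The limit is a weak solution of \eqref{INS} with initial density $\rho_0$ and initial momentum $\rho_0v_0$, the momentum equation being tested on solenoidal fields. For almost all $t>0$,
$$\|\sqrt\eta\,u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds\leq\|\sqrt{\rho_0}\,v_0\|_2^2.$$
\end{thm}

Let us describe the proofs. In Section \ref{s:energy} we show that, for large $\nu$, a Serrin norm of the velocity controls the solution, including the supremum of the density. That part adapts arguments of D.~Hoff \cite{Hoff95}, B.~Desjardins \cite{Des} and \cite{DM-rip}. The Serrin norm is then inherited from the limit flow, through the relative energy estimate of Section \ref{s:rel}. There the densities are compared in a negative Sobolev space, an idea used in \cite{Hoff06,DM-rip}. This suffices for Theorem \ref{th:1}.

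Theorem \ref{th:2} needs two more tools. The first one (Section \ref{s:lin}) is a maximal regularity estimate that is uniform in $\nu$. In \cite{DM-TJM} it is proved for bounded densities and exponents close to $2$, and we obtain it for continuous densities and all exponents. Applied directly to ill-prepared data, it would lose a power of $\nu$. The second tool (Section \ref{s:layer}) avoids this loss: we bound $v$ by duality, and apply the estimate only to $t$ times the velocity. The pressure is absorbed in a modified velocity, as in \cite{DFP}. The bootstrap is closed in Section \ref{s:boot}, and the last two sections prove Proposition \ref{p:sharp} and Theorem \ref{th:3}.

We close with some notation. We write $\|\cdot\|_r$ for the norm of $L_r(\T^3)$ and $\langle f\rangle$ for the mean of $f$. The operator $\Delta^{-1}$ acts on $f-\langle f\rangle$ and takes mean-free values. We put $\cQ:=\nabla\Delta^{-1}\div$ and $\cP:={\rm Id}-\cQ$, and we normalize $\langle\Pi\rangle=0$. The space $W^{-1}_3$ is the dual of $W^1_{3/2}$. Finally, $A\lesssim B$ means $A\leq CB$, where $C$ is independent of $\nu$ unless otherwise stated.

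\section{Energy estimates}\label{s:energy}

In Sections \ref{s:energy} to \ref{s:layer} the pressure law is smooth, and a \emph{smooth solution} is a $C^\infty$ solution with positive density. All constants can be chosen uniformly along a sequence of increasing pressure laws that converges to $P$ in $C^1_{loc}([0,\infty))$. In this section we assume that
\begin{equation}\label{standing}
0<\rho\leq R,\qquad\langle\rho_0\rangle\geq m>0,\qquad\|\sqrt{\rho_0}\,v_0\|_2\leq E,
\end{equation}
and constants may depend on $R,m,E$ and $P$. By \eqref{energy} and the Poincar\'e inequality,
\begin{equation}\label{basic}
\|\sqrt\rho\,v(t)\|_2^2+\int_0^t\cD(v)\,ds\leq C\andf\|f\|_{H^1}\lesssim\|\nabla f\|_2+|\langle\rho f\rangle|.
\end{equation}
Put $\kappa:=1+\nu$, $\wt P:=P(\rho)-\langle P(\rho)\rangle$ and
$$\zeta:=\kappa^{-1}\nabla\Delta^{-1}\wt P,\qquad V:=v-\zeta,\qquad F:=\kappa\div V=\kappa\div v-\wt P,\qquad Z:=\|\sqrt\rho\,\dot v\|_2.$$
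The momentum equation becomes
\begin{equation}\label{eqV}
\rho\dot v=\Delta V+\nu\nabla\div V=\Delta\cP v+\nabla F.
\end{equation}
For $1<r<\infty$, we therefore have
\begin{equation}\label{elliptic}
\|\nabla^2V,\nabla F\|_r\lesssim\|\rho\dot v\|_r,\qquad\|\zeta\|_{W^1_r}\lesssim\nu^{-1},\qquad\cD(\zeta)\lesssim\nu^{-1}.
\end{equation}
Finally, the mass equation gives
\begin{equation}\label{eqP}
P(\rho)_t=-\div(\wt Pv)+(\wt P-\rho P'(\rho))\div v.
\end{equation}
Our estimates will be expressed in terms of the Serrin type quantity
$$S(s,t):=\int_s^t\min\bigl\{\|v\|_\infty^2,\|\nabla v\|_2^4\bigr\}\,d\tau.$$

\begin{prop}\label{p:H1}
A smooth solution fulfilling \eqref{standing} satisfies, for $0\leq s<t$,
\begin{align}
\cD(v(t))+\int_s^tZ^2\,d\tau&\leq Ce^{CS(s,t)}\bigl(\cD(v(s))+\nu^{-1}\bigr),\label{H1}\\
\cD(v(t))&\leq Ce^{CS(0,t)}\bigl(t^{-1}+\nu^{-1}\bigr).\label{H1w}
\end{align}
\end{prop}

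\begin{proof}
We pass to the Galilean frame where $\langle\rho v\rangle=0$. This at most doubles $\|v\|_\infty$, and ensures that $\|v\|_{H^1}\lesssim\|\nabla v\|_2$. Let $Y:=\cD(V)=\|\nabla\cP v\|_2^2+\kappa^{-1}\|F\|_2^2$. Testing \eqref{eqV} by $v_t$, and using $\kappa\div v_t=F_t+\wt P_t$ and $\langle F\rangle=0$, we get
$$\frac12Y'+Z^2=\int\rho\dot v\cdot(v\cdot\nabla v)\,dx-\frac1\kappa\int F\,P(\rho)_t\,dx.$$
By \eqref{eqP} and \eqref{elliptic}, the last term is at most $C\nu^{-1}Z\|\nabla v\|_2$. Next,
$$\|v\cdot\nabla\zeta\|_2\lesssim\nu^{-1}\|\nabla v\|_2\andf\|v\cdot\nabla V\|_2\lesssim\min\bigl\{\|v\|_\infty Y^{1/2},\ \|\nabla v\|_2Y^{1/4}Z^{1/2}\bigr\}.$$
Young's inequality thus yields
$$Y'+Z^2\leq C\min\bigl\{\|v\|_\infty^2,\|\nabla v\|_2^4\bigr\}Y+C\nu^{-2}\|\nabla v\|_2^2.$$
Now \eqref{H1} follows from Gronwall's lemma, \eqref{basic} and $\cD(\zeta)\lesssim\nu^{-1}$. Averaging it over $s\in(0,t)$ gives \eqref{H1w}.
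\end{proof}

We turn to the density. Let $X$ be the flow of $v$, and set
$$J(s,t):=\sup_{y\in\T^3}\biggl|\kappa\log\frac{\rho(t,X(t,y))}{\rho(s,X(s,y))}+\int_s^t\wt P(\tau,X(\tau,y))\,d\tau\biggr|.$$

\begin{prop}\label{p:J}
Under \eqref{standing}, we have for $3<r<\infty$ and $s<t$,
\begin{align}
J(s,t)&\lesssim\|v(s)\|_r+\|v(t)\|_r+\int_s^t\|\nabla v\|_r\|v\|_\infty\,d\tau,\label{J1}\\
J(s,t)&\lesssim e^{CS(s,t)}\bigl(1+\cD(v(s))\bigr)^{3/4}+\nu^{-2}(t-s).\label{J2}
\end{align}
\end{prop}

\begin{proof}
Let $\phi:=\Delta^{-1}\div(\rho v)$ and $R_{ij}:=\partial_i\partial_j\Delta^{-1}$. The momentum equation gives $\phi_t=F-R_{ij}(\rho v^iv^j)$. Hence
$$(\partial_t+v\cdot\nabla)(\kappa\log\rho+\phi)+\wt P=H:=v^iR_{ij}(\rho v^j)-R_{ij}(\rho v^iv^j).$$
We have $\|\phi\|_\infty\lesssim\|v\|_r$. The kernel of $R_{ij}$ is $O(|x|^{-3})$, so that Morrey's inequality gives
$$|H(x)|\lesssim\int\frac{|v(x)-v(y)|}{|x-y|^3}\,|v(y)|\,dy\lesssim\|\nabla v\|_r\|v\|_\infty.$$
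This proves \eqref{J1}. Since $J$ is Galilean invariant, we may use \eqref{J1} with $r=6$ in the frame where $\langle\rho v\rangle=0$. There, $\|v\|_6\lesssim\|\nabla v\|_2$ and $\|\nabla v\|_6\lesssim Z+\nu^{-1}$, whence
$$\|\nabla v\|_6\|v\|_\infty\lesssim\|\nabla v\|_6^{3/2}\|\nabla v\|_2^{1/2}\lesssim Z^{3/2}\|\nabla v\|_2^{1/2}+\|\nabla v\|_2^2+\nu^{-2}.$$
H\"older's inequality in time, \eqref{basic} and \eqref{H1} give \eqref{J2}.
\end{proof}

The monotonicity of $P$ turns such estimates into bounds that do not depend on time.

\begin{prop}\label{p:dens}
Assume that $\rho_0\leq\rho^*$, that $\rho\leq R=2\rho^*$ on $[0,T]$, and that
\begin{equation}\label{J3}
J(s,t)\leq B\bigl(\nu^{3/4}+\nu^{-2}(t-s)\bigr)\quad\hbox{for }\ 0\leq s<t\leq T.
\end{equation}
There is $R'=R'(P,\rho^*)<R$ such that $\rho\leq R'$ on $[0,T]$ if $\nu\geq\nu_0(B,P,\rho^*)$. If also $\rho_0\geq\rho_*>0$ and $\nu\geq\nu_0(B,P,\rho_*,\rho^*)$, then $\rho\geq\rho_*/2$ on $[0,T]$.
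\end{prop}

\begin{proof}
As $\langle\rho\rangle\leq\rho^*$, the set $\{\rho(t)\leq3\rho^*/2\}$ has measure at least $1/3$. Hence $\langle P(\rho)\rangle\leq P(R)-2c$ with $6c:=P(R)-P(3\rho^*/2)>0$. Choose $\rho_1\in(\rho^*,R)$ with $P(\rho_1)\geq P(R)-c$. Then $\wt P\geq c$ wherever $\rho\geq\rho_1$.

Suppose that $\rho(t,X(t,y))>\rho_1$, and let $s<t$ be the last time when $\rho=\rho_1$ on this trajectory. By \eqref{J3},
$$\kappa\log\frac{\rho(t,X(t,y))}{\rho_1}\leq B\nu^{3/4}+(B\nu^{-2}-c)(t-s).$$
For large $\nu$, this gives $\rho\leq\rho_1e^{B\nu^{-1/4}}\leq R':=(\rho_1+R)/2$.

For the lower bound, the set $\{\rho(t)\geq3\rho_*/4\}$ has measure at least $\rho_*/(4R)$. Hence there are $c'>0$ and $\rho_2\in(\rho_*/2,\rho_*)$ such that, as long as $\inf\rho\geq\rho_*/2$, we have $\wt P\leq-c'$ wherever $\rho\leq\rho_2$. The same argument gives $\rho\geq\rho_2e^{-B\nu^{-1/4}}>\rho_*/2$, and we conclude by continuity.
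\end{proof}

We shall use the classical local theory (see \cite{Nash,Sol,D10}) in the following form. Smooth data with positive density generate a unique maximal smooth solution. It can be continued as long as $\|\rho\|_{W^1_q}+\|1/\rho\|_\infty+\|v\|_{H^2}$ stays bounded for some $q>3$.

\begin{prop}\label{p:cont}
Let $(\rho,v)$ be a smooth solution on $[0,T)$, $T<\infty$, satisfying \eqref{standing} and $S(0,T)\leq\Lambda$. Let $3<q<6$. Then
$$\sup_{t<T}tZ^2+\int_0^Tt\|\dot v\|_{H^1}^2\,dt\leq C_1\andf\sup_{t<T}\|\nabla\rho\|_q+\int_0^T\|\nabla v\|_\infty\,dt\leq C_2.$$
Here $C_1$ depends also on $\nu,T,\Lambda,\cD(v_0)$, and $C_2$ depends in addition on $q$ and $\|\nabla\rho_0\|_q$. In particular, the solution extends beyond $T$.
\end{prop}

\begin{proof}
Constants may depend on $\nu$ in this proof. Write the momentum equation as $\rho\dot v^i=\partial_j\Sigma_{ij}$ with $\Sigma_{ij}:=\partial_jv^i+(\nu\div v-P)\delta_{ij}$, and let $D_t:=\partial_t+v\cdot\nabla$. Applying $\partial_t+\div(v\,\cdot)$ as in \cite{Hoff95}, we get
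$$\rho D_t\dot v^i=\partial_j\bigl(D_t\Sigma_{ij}+\Sigma_{ij}\div v-\Sigma_{ik}\partial_kv^j\bigr)=\Delta\dot v^i+\nu\partial_i\div\dot v+\partial_jG_{ij},$$
with $|G|\lesssim|\nabla v|^2+|\nabla v|$. By \eqref{H1}, $\|\nabla v\|_2$ and $\int_0^TZ^2dt$ are bounded, and $\|\nabla v\|_4^4\leq\|\nabla v\|_2\|\nabla v\|_6^3\lesssim1+Z^3$. Testing by $t\dot v$ thus gives
$$(tZ^2)'+t\|\nabla\dot v\|_2^2\leq C(1+Z^2)+CZ\cdot tZ^2.$$
The first estimate follows from Gronwall's lemma and \eqref{basic}, as $\langle\rho\dot v\rangle=0$.

With $\beta:=3/2-3/q<1$, we have $\|\rho\dot v\|_q\lesssim t^{-\beta/2}Z^{1-\beta}\|\sqrt t\,\dot v\|_{H^1}^\beta$. Hence $\ell:=\|\rho\dot v\|_q$ is bounded in $L_1(0,T)$. By \eqref{elliptic} and the usual logarithmic estimate for $\nabla^2\Delta^{-1}\wt P$ in $L_\infty$,
$$\|\nabla v\|_\infty\lesssim\ell+\log(2+\|\nabla\rho\|_q)\andf\|\nabla\div v\|_q\lesssim\ell+\|\nabla\rho\|_q.$$
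The mass equation gives $\frac d{dt}\|\nabla\rho\|_q\lesssim\|\nabla v\|_\infty\|\nabla\rho\|_q+\|\nabla\div v\|_q$. So $y:=\log(2+\|\nabla\rho\|_q)$ satisfies $y'\lesssim\ell+y$, which proves the second estimate. It implies that $\rho$ is bounded from below. Together with \eqref{elliptic}, the two estimates bound $v$ in $H^2$ near $T$.
\end{proof}

\section{Estimates for the distance to an incompressible flow}\label{s:rel}

Let $T$ be finite, and let $(\eta,u)$ solve \eqref{INS} on $(0,T]$ with $\eta$ bounded. We assume that, for all $h>0$,
$$u\in L_\infty(h,T;H^1)\cap L_2(h,T;H^2)\andf\dot u,\ \Pi\in L_2(h,T;H^1).$$
Given a piecewise constant exponent $r=r(t)\in[2,6]$, we set
\begin{equation}\label{defk}
k(t):=1+\|\nabla u\|_\infty+\|t^{3/4}\dot u\|_6^2+\|t^{3/4}\nabla\dot u\|_r^{2/(2-\beta)}\with\beta:=\frac3r-\frac12\cdotp
\end{equation}
If $u$ satisfies \eqref{classA} and $r\equiv2$, then $k\in L_1(0,T)$.

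\begin{prop}\label{p:rel}
Assume that $k\in L_1(0,T)$, and let $h\in(0,T)$. Let $(\rho,v)$ be a smooth solution of \eqref{CNS} on $[0,t_1]$, $t_1\leq T-h$, satisfying \eqref{standing}. Unless $r\equiv2$, assume also that $\rho\geq\rho_*/2>0$. Put $w(t):=v(t)-u(t+h)$, $\delta(t):=\rho(t)-\eta(t+h)$ and
$$\cE(t):=h^{-3/2}\|\delta(0)\|_{W^{-1}_3}^2+\sup_{[0,t]}\|\sqrt\rho\,w\|_2^2+\int_0^t\cD(w)\,ds.$$
Then, for $t\leq t_1$,
\begin{equation}\label{rel}
\cE(t)+\|\delta(t)\|_{W^{-1}_3}^2\leq C\biggl(\cE(0)+\frac1\nu\int_h^T\bigl(1+\|\Pi\|_2^2\bigr)ds\biggr),
\end{equation}
where $C$ depends only on $R,m,P,T,r,\|k\|_{L_1}$ and, where relevant, $\rho_*$.
\end{prop}

\begin{proof}
Below, $\eta,u,\Pi$ and $k$ are evaluated at time $t+h$. By \eqref{basic}, $\|w\|_{H^1}\lesssim\|\nabla w\|_2+\cE^{1/2}$.

We have $\delta_t+\div(\delta u)=-\div(\rho w)$. We test this equation by a smooth function transported backwards from time $t$ by the flow of $u$. That flow preserves the measure and is bi-Lipschitz, with constant controlled by $\|k\|_{L_1}$. Hence
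$$\|\delta(t)\|_{W^{-1}_3}\lesssim\|\delta(0)\|_{W^{-1}_3}+\int_0^t\|\rho w\|_3\,ds.$$
Since $\|\rho w\|_3\lesssim\|\sqrt\rho\,w\|_2^{1/2}\|w\|_{H^1}^{1/2}$, it follows that
\begin{equation}\label{delta}
\|\delta(t)\|_{W^{-1}_3}\lesssim(t+h)^{3/4}\cE(t)^{1/2}.
\end{equation}
Subtracting the momentum equations gives
$$\rho(w_t+v\cdot\nabla w)-\Delta w-\nu\nabla\div w=\nabla(\Pi-\wt P)-\rho w\cdot\nabla u-\delta\dot u.$$
Testing by $w$, we obtain
$$\frac12\frac d{dt}\|\sqrt\rho\,w\|_2^2+\cD(w)\leq\int(\wt P-\Pi)\div w\,dx+\|\nabla u\|_\infty\cE+\|\delta\|_{W^{-1}_3}\|\dot u\cdot w\|_{W^1_{3/2}}.$$
The first term on the right is at most $\frac14\cD(w)+C\nu^{-1}(1+\|\Pi\|_2^2)$. For the last one, the H\"older and Gagliardo-Nirenberg inequalities give
$$\|\dot u\cdot w\|_{W^1_{3/2}}\lesssim\|\dot u\|_6\|w\|_{H^1}+\|\nabla\dot u\|_r\|w\|_2^{1-\beta}\|w\|_{H^1}^\beta.$$
Either $\beta=1$, or $\rho$ is bounded from below and $\|w\|_2\lesssim\cE^{1/2}$. In both cases, \eqref{delta} and Young's inequality bound the last term by $\frac14\cD(w)+Ck\cE$. We conclude by integrating in time and applying Gronwall's lemma.
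\end{proof}

The same proof applies if $(\rho,v)$ is replaced by the translate by $h$ of a second solution of \eqref{INS} with the above regularity. In that case $\div w=0$, and the term with $1/\nu$ is absent from \eqref{rel}.

\section{Linear systems with continuous coefficients}\label{s:lin}

Let $\sigma=\sigma(x)$ be smooth, with $0<\rho_*\leq\sigma\leq\rho^*$ and modulus of continuity $\varpi$. For $1\leq\nu\leq\infty$ we consider
\begin{equation}\label{lin}
\sigma z_t-\Delta z+\nabla\pi=f,\qquad\div z=-\nu^{-1}\pi,\qquad z|_{t=0}=0.
\end{equation}
This is the Lam\'e system if $\nu<\infty$, and the Stokes system if $\nu=\infty$. We set
$$[z]_{r,t}:=\|z_t\|_{L_r(Q_t)}+\|\nabla^2z\|_{L_r(Q_t)}.$$
Any smooth $z$ with $z|_{t=0}=0$ satisfies $z(t)=\int_0^te^{(t-s)\Delta}(z_t-\Delta z)\,ds$. For $t\leq1$ and $1<r<\infty$, the heat kernel bounds therefore give
\begin{equation}\label{heat1}
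\|\nabla z(t)\|_r\lesssim\int_0^t\frac{\|(z_t-\Delta z)(s)\|_r}{(t-s)^{1/2}}\,ds\andf\|\nabla z\|_{L_r(Q_t)}\lesssim t^{1/2}[z]_{r,t}.
\end{equation}
For $p>3$, they also give, by H\"older's inequality,
\begin{equation}\label{heat2}
\|z(t)\|_p+t^\theta\|z(t)\|_\infty+t^{1/2}\|\nabla z(t)\|_p\lesssim t^{1-1/p}[z]_{p,t}\with\theta:=\frac3{2p}<\frac12\cdotp
\end{equation}

\begin{thm}\label{th:lin}
Let $1<r<\infty$. There exist $C_0=C_0(r,\rho_*,\rho^*,\varpi)$ and $\tau_0=\tau_0(r,\sigma)\in(0,1]$ such that, for all $1\leq\nu\leq\infty$ and $t\leq\tau_0$, smooth solutions of \eqref{lin} satisfy
$$[z]_{r,t}+\|\nabla\pi\|_{L_r(Q_t)}\leq C_0\|f\|_{L_r(Q_t)}.$$
\end{thm}

\begin{proof}
Let $a:=1/\sigma$. Constants depend only on $r,\rho_*,\rho^*,\varpi$. We use two classical facts on scalar equations with uniformly continuous coefficients (see \cite{Kry,DK}). First,
\begin{equation}\label{nondiv}
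[\psi]_{r,t}\lesssim\|\psi_t-a\Delta\psi\|_{L_r(Q_t)}\quad\hbox{if }\ \psi|_{t=0}=0\ \hbox{ and }\ t\leq1.
\end{equation}
Second, if $\lambda$ is large and $\psi_t-\div(a\nabla\psi)+\lambda\psi=\div G+g$ on $(-\infty,T)\times\R^3$, then $\|\nabla\psi\|_{L_r}\lesssim\|G\|_{L_r}+\lambda^{-1/2}\|g\|_{L_r}$, uniformly in $\lambda$ and $T$.

We claim that on the torus, uniformly in $T>0$ and $\eps\geq0$,
\begin{equation}\label{scalar}
\eps\psi_t-\div(a\nabla\psi)=\div G,\quad\eps\psi|_{t=0}=0\quad\Longrightarrow\quad\|\nabla\psi\|_{L_r(Q_T)}\lesssim\|G\|_{L_r(Q_T)}.
\end{equation}
For $\eps>0$, rescaling time reduces the claim to $\eps=1$. Extend $\psi$ and $G$ by zero to negative times, and let $\chi\in C_c^\infty(\R^3)$ equal $1$ on a period cell. Then
$$(\partial_t-\div a\nabla+\lambda)(\chi\psi)=\div(\chi G-a\psi\nabla\chi)+\lambda\chi\psi-\nabla\chi\cdot(G+a\nabla\psi).$$
For a fixed large $\lambda$, periodicity allows us to absorb the term $a\nabla\chi\cdot\nabla\psi$, and we get
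$$\|\nabla\psi\|_{L_r(Q_T)}\lesssim\|G\|_{L_r(Q_T)}+\|\psi\|_{L_r(Q_T)}.$$
Let $r\geq2$. By interpolation in space, the last norm may be replaced by $\|\psi\|_{L_r(0,T;L_2)}$. As $\langle\psi\rangle=0$, we have $\frac d{dt}\|\psi\|_2^2+c\|\psi\|_2^2\leq C\|G\|_2^2$. Young's convolution inequality gives $\|\psi\|_{L_r(0,T;L_2)}\lesssim\|G\|_{L_r(Q_T)}$, and hence \eqref{scalar}. The case $r<2$ follows by duality. For $\eps=0$, we freeze time, apply the result to $(t,x)\mapsto t(\psi(x)-\langle\psi\rangle)$ with source $tG+\eps\nabla\Delta^{-1}\psi$, and let $\eps\to0$.

We now multiply \eqref{lin} by $a$ and take the divergence. Since $\Delta z=-\nu^{-1}\nabla\pi-\curl\curl z$ and $\div(a\curl\curl z)=-\div(\nabla a\times\curl z)$, we find
$$\nu^{-1}\pi_t-(1+\nu^{-1})\div(a\nabla\pi)=-\div\bigl(af+\nabla a\times\curl z\bigr).$$
By \eqref{scalar} and \eqref{heat1},
$$\|\nabla\pi\|_{L_r(Q_t)}\lesssim\|f\|_{L_r(Q_t)}+t^{1/2}\|\nabla a\|_\infty[z]_{r,t}.$$
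On the other hand, $[z]_{r,t}\lesssim\|f-\nabla\pi\|_{L_r(Q_t)}$ by \eqref{nondiv}. It remains to choose $\tau_0$ so that $\tau_0^{1/2}\|\nabla a\|_\infty$ is small.
\end{proof}

\section{The initial layer}\label{s:layer}

We place ourselves in the setting of Theorem \ref{th:2}. The mollifications of $\sigma_0$ have the same bounds and the same modulus of continuity as $\sigma_0$. So Theorem \ref{th:lin} holds for all of them, for $r=p$ and $r=p'$, with a single constant $C_0$. We choose $c_0$ with
$$8C_0c_0\leq1\andf8c_0\leq\rho_*,$$
and then fix a mollification $\sigma$ such that $\|\sigma-\sigma_0\|_\infty\leq c_0$.

The field in \eqref{proj} is $u_0=v_0-\rho_0^{-1}\nabla\psi$, where $\div(\rho_0^{-1}\nabla\psi)=\div v_0$. Since $\|\rho_0^{-1}-\sigma^{-1}\|_\infty\leq2c_0\rho_*^{-2}$, the elliptic case of \eqref{scalar} and a Neumann series show that $u_0\in L_p$, provided $c_0$ was chosen small enough. We assume so from now on.

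In the next statement, \eqref{CNS} with $\nu=\infty$ means \eqref{INS}. In that case $\div v_0=0$, and we agree that $\wt P$, $\zeta$ and $J$ are zero.

\begin{prop}\label{p:Lp}
For every $K$ there exist $T_0\in(0,1]$, $\nu_0$ and $A$ with the following property. Let $\nu_0\leq\nu\leq\infty$, and let $(\rho_0,v_0)$ be smooth with $\|\rho_0-\sigma\|_\infty\leq3c_0$ and $\|v_0\|_p\leq K$. Then the smooth solution exists on $[0,T_0]$ and, for $0\leq s<t\leq T_0$,
\begin{equation}\label{Lp}
\begin{gathered}
\|v(t)\|_p+t^\theta\|v(t)\|_\infty+t^{1/2}\|\nabla v(t)\|_p+J(s,t)\leq A,\\
\|\rho(t)-\sigma\|_\infty\leq4c_0,\qquad\|\rho(t,X(t,\cdot))-\rho_0\|_\infty\leq A\nu^{-1}.
\end{gathered}
\end{equation}
If $\nu=\infty$, then \eqref{classB} also holds on $(0,T_0]$, with $C=A$.
\end{prop}

\begin{proof}
Constants may depend on $K$ and $\sigma$. Let $\tau\leq\tau_0$ be such that the solution exists on $[0,\tau]$ and satisfies $\|\rho-\sigma\|_\infty\leq4c_0$ there. In particular, $\rho_*/2\leq\rho<2\rho^*$. Set
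$$W(t,x):=tV(t,x)\andf N=N(\tau):=1+\sup_{0<t\leq\tau}t^{-1/p}[W]_{p,t}.$$
The function $N$ is continuous, and $N(0+)=1+\|V(0)\|_p\leq C$. By \eqref{heat2} and \eqref{elliptic},
\begin{equation}\label{N}
\|v(t)\|_p+t^\theta\|v(t)\|_\infty+t^{1/2}\|\nabla v(t)\|_p\lesssim N\quad\hbox{for }\ t\leq\tau.
\end{equation}

\subsubsection*{Step 1. Bounding $v$ by duality}
Let $t\leq\tau$ and $f\in C_c^\infty(Q_t)$ with $\|f\|_{L_{p'}(Q_t)}=1$. Let $z$ be the smooth solution of the backward problem
\begin{equation}\label{back}
-\sigma z_t-\Delta z+\nabla\pi=f,\qquad\div z=-\nu^{-1}\pi,\qquad z(t)=0.
\end{equation}
Testing the momentum equation by $z$ gives
\begin{equation}\label{dual}
\int_{Q_t}v\cdot f=\int_{\T^3}\rho_0v_0\cdot z(0)+\int_{Q_t}\Bigl((\rho-\sigma)v\cdot z_t+\rho\,v\otimes v:\nabla z+\wt P\div z\Bigr).
\end{equation}
By Theorem \ref{th:lin}, $[z]_{p',t}\leq C_0$, and thus $\|z(0)\|_{p'}\leq C_0t^{1/p}$. The first and last terms on the right are $O(t^{1/p})$. The second one is at most $\frac12\|v\|_{L_p(Q_t)}$. By \eqref{N} and the time-reversed form of \eqref{heat1}, the third one is at most
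$$CN^2\int_0^ts^{-\theta}\int_s^t\frac{\|(z_t+\Delta z)(s')\|_{p'}}{(s'-s)^{1/2}}\,ds'\,ds\lesssim N^2t^{1/2-\theta+1/p}.$$
Taking the supremum over $f$, we obtain
\begin{equation}\label{veryweak}
\|v\|_{L_p(Q_t)}\lesssim t^{1/p}\bigl(1+N^2\tau^{1/2-\theta}\bigr).
\end{equation}

\subsubsection*{Step 2. Maximal regularity for $W$}
By \eqref{eqV}, $W$ solves \eqref{lin} with right-hand side
$$(\sigma-\rho)W_t+\rho V-t\rho\,(v\cdot\nabla v+\zeta_t).$$
By \eqref{N} and \eqref{eqP}, we have $t\|v\cdot\nabla v\|_p\lesssim N^2t^{1/2-\theta}$ and $t\|\zeta_t\|_p\lesssim t\|v\|_{W^1_p}\lesssim Nt^{1/2}$. We apply Theorem \ref{th:lin}, absorb the first term, and bound the second one by \eqref{veryweak}. This gives
$$N(\tau)\leq C+CN(\tau)^2\tau^{1/2-\theta}.$$
By continuity, $N(\tau)\leq C'$ whenever $\tau\leq T_0$, if $T_0$ is small enough.

\subsubsection*{Step 3. The density}
By \eqref{J1} with $r=p$ and \eqref{N}, $J$ is bounded on $[0,\tau]$. Hence $\rho(t,X(t,y))=\rho_0(y)+O(\nu^{-1})$. Also, $|X(t,y)-y|\lesssim t^{1-\theta}$. Therefore
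$$\|\rho(t)-\sigma\|_\infty\leq3c_0+C\|\nabla\sigma\|_\infty T_0^{1-\theta}+C\nu^{-1}\leq\tfrac72c_0$$
if $T_0$ is small and $\nu_0$ is large. This improves our assumption on $\rho$. Moreover, $\int_0^\tau\|v\|_\infty^2dt\leq C$ because $2\theta<1$. For $\nu<\infty$, Proposition \ref{p:cont} shows that the solution exists up to $T_0$. For $\nu=\infty$, the same bound and the inequality $\frac d{dt}\|\nabla u\|_2^2\lesssim\|u\|_\infty^2\|\nabla u\|_2^2$ control the $H^1$ norm. So \eqref{classA} holds up to $T_0$, and smoothness persists in the usual way. This proves \eqref{Lp}.

\subsubsection*{Step 4. One more derivative when $\nu=\infty$}
We write $(\eta,u)$ for the solution, and set
$$z:=t^2\cP\dot u\andf M=M(\tau):=1+\sup_{0<t\leq\tau}t^{-1/p}[z]_{p,t},$$
so that $M(0+)=1$. We have $\cQ\dot u=\cQ(u\cdot\nabla u)$, $\|u\cdot\nabla u\|_p\lesssim t^{-1/2-\theta}$ and $|\div\dot u|\leq|\nabla u|^2$. Using \eqref{heat2}, the equation $\Delta u-\nabla\Pi=\eta\dot u$ and interpolation, we get successively
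$$\|\dot u,u_t,\nabla^2u,\nabla\Pi\|_p\lesssim Mt^{-1},\qquad\|\nabla u\|_\infty\lesssim Mt^{-1/2-\theta},\qquad\|\nabla\dot u\|_p\lesssim Mt^{-3/2}.$$
Apply $\partial_t+u\cdot\nabla$ to the momentum equation, and note that $(\cQ\dot u)_t=2\cQ(u_t\cdot\nabla u)$. We find that $z$ solves the Stokes system \eqref{lin} with right-hand side $(\sigma-\eta)z_t+2t\eta\cP\dot u+t^2G$, where
$$G:=\partial_j\Pi\,\nabla u^j-\Delta u\cdot\nabla u-2\partial_ju\cdot\nabla\partial_ju-\eta u\cdot\nabla\dot u-2\eta\cQ(u_t\cdot\nabla u).$$
The above bounds give $t^2\|G\|_p\lesssim M^2t^{1/2-\theta}$. Since $tu_t=W_t-u$, Step 2 shows that the $L_p(Q_t)$ norm of $2t\eta\cP\dot u$ is $O(t^{1/p})$, independently of $M$. Hence $M\leq C+CM^2\tau^{1/2-\theta}$ by Theorem \ref{th:lin}. Reducing $T_0$, we conclude that $M$ is bounded, which proves \eqref{classB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}\,{\rm(i)}]
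Fix $K:=\max(\|v_0\|_p,\|u_0\|_p)$. Let $\rho_0^n$, $v_0^n$, $u_0^n$ be mollifications of $\rho_0$, $v_0$, $u_0$. For large $n$, we have $\|\rho_0^n-\sigma\|_\infty\leq3c_0$. Apply Proposition \ref{p:Lp} with $\nu=\infty$ to $(\rho_0^n,u_0^n)$. By \eqref{classB}, the velocities are compact in $\cC([h,T_0];H^1)$ for all $h>0$. A subsequence therefore converges to a solution $(\eta,u)$ that satisfies \eqref{classB} and $\|\sqrt\eta\,u(t)\|_2\leq\|\sqrt{\rho_0}\,u_0\|_2$.

By interpolation, \eqref{classB} implies $\|\nabla u\|_\infty\lesssim t^{-1/2-\theta}$ and $\|t^{3/4}\dot u\|_6\lesssim t^{-\theta}$. We also have $\|t^{3/4}\nabla\dot u\|_p\lesssim t^{-3/4}$, and $\beta<1/2$ for $r=p$. Hence
\begin{equation}\label{kB}
k\in L_1(0,T_0)\quad\hbox{for }\ r=p.
\end{equation}
In particular $\eta$ is transported by a Lipschitz flow, and $\eta(t)\to\rho_0$ in $L_2$ as $t\to0$. The momentum equation gives $\cP(\eta u)(t)\rightharpoonup\cP(\rho_0u_0)$. So any weak limit point $U$ of $u(t)$ is solenoidal and satisfies $\cP(\rho_0(U-u_0))=0$, which forces $U=u_0$. The energy inequality then gives $u(t)\to u_0$ strongly in $L_2$.

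For uniqueness, take two solutions starting from $(\rho_0,u_0)$, each satisfying \eqref{classB} or \eqref{classA}. Their densities at time $h$ differ by $O(h)$ in $W^{-1}_3$. So $\cE(0)\to0$ as $h\to0$ in the remark closing Section \ref{s:rel}, and the two solutions coincide. Finally, we restart from time $T_0/2$ with \cite{DM-vac} to obtain the maximal solution, and $T^*>T_0$.
\end{proof}

We now show that the compressible solution leaves the layer close to $(\eta,u)$.

\begin{prop}\label{p:layer}
Let $(\rho^n,v^n)$ be the smooth solution of \eqref{CNS} with data $(\rho_0^n,v_0^n)$. For every $\eps>0$, there exist $\tau\in(0,\min(\eps,T_0))$, $\nu_1$ and $n_1$ with the following property. For all finite $\nu\geq\nu_1$ and all $n\geq n_1$, there is $h\in[\tau/2,\tau]$ such that
$$\|v^n(h)-u(h)\|_2^2+h^{-3/2}\|\rho^n(h)-\eta(h)\|_{W^{-1}_3}^2\leq\eps.$$
\end{prop}

\begin{proof}
Let $U=U(x)$ be smooth and solenoidal, and let $f\in C_c^\infty(Q_\tau)$ with $\|f\|_{L_2(Q_\tau)}=1$. Solve \eqref{back} on $[0,\tau]$ with $\rho_0^n$ in place of $\sigma$. Testing by $z_t$ gives
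$$\|z_t\|_{L_2(Q_\tau)}^2+\sup_{[0,\tau]}\cD(z)\leq C,\quad\hbox{whence}\quad\|z(0)\|_2\lesssim\tau^{1/2},\quad\|\cQ z(0)\|_2\lesssim\nu^{-1/2}.$$
We have $\int_{Q_\tau}U\cdot f=\int\rho_0^nU\cdot z(0)+\int_{Q_\tau}\nabla U:\nabla z$. We subtract this from \eqref{dual}, also written with $\rho_0^n$ in place of $\sigma$. Since $\|v^n\|_3\lesssim1$ and $\|v^n\otimes v^n\|_2\lesssim t^{-\theta}$ by \eqref{Lp}, we get
\begin{multline*}
\tau^{-1/2}\|v^n-U\|_{L_2(Q_\tau)}\lesssim\|\cP(\rho_0^n(v_0^n-U))\|_2+(\nu\tau)^{-1/2}(1+\|U\|_2)\\
+\sup_{t\leq\tau}\|\rho^n(t)-\rho_0^n\|_6+\tau^{1/2-\theta}+\tau^{1/2}\|\nabla U\|_2.
\end{multline*}
By \eqref{proj}, the first term on the right tends to $\|\cP(\rho_0(u_0-U))\|_2\leq\rho^*\|u_0-U\|_2$ as $n\to\infty$. The Jacobian $\rho_0^n/(\rho^n\circ X)$ of the flow is bounded. So \eqref{Lp} gives, for any smooth function $g$,
$$\sup_{t\leq\tau}\|\rho^n(t)-\rho_0^n\|_6\lesssim\nu^{-1}+\|\rho_0^n-g\|_6+\tau^{1-\theta}\|\nabla g\|_\infty.$$
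Choose first $U$ close to $u_0$ in $L_2$ and $g$ close to $\rho_0$ in $L_6$, then $\tau$ small, and finally $\nu$ and $n$ large. This makes $\tau^{-1/2}\|v^n-u_0\|_{L_2(Q_\tau)}$ as small as we wish. As $u(t)\to u_0$ in $L_2$, we find $h\in[\tau/2,\tau]$ with $\|v^n(h)-u(h)\|_2^2\leq\eps/2$. Lastly, the mass equations give
$$\|\rho^n(h)-\eta(h)\|_{W^{-1}_3}\lesssim h+\|\rho_0^n-\rho_0\|_3.$$
For large $n$, the density term in the statement is therefore $O(\tau^{1/2})$.
\end{proof}

\section{The bootstrap argument}\label{s:boot}

We prove Theorem \ref{th:1} (case I) and the rest of Theorem \ref{th:2} (case II) together. Let $R:=2\rho^*$ and $\eps_0\leq1$. The constants $m$ and $E$ in \eqref{standing} can then be fixed in terms of $(\rho_0,u_0)$ in case I, and of $(\rho_0,v_0)$ in case II. In case I, \eqref{small} implies $\nu\geq\eps_0^{-1}$ and $\cD(v_0)\leq\nu$. We set $t_0:=0$ in case I and $t_0:=T_0$ in case II. Enlarging $T$ if necessary, we assume that $T>t_0$.

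\subsubsection*{Step 1. Reduction to a bounded time interval}
There is $\eps_1=\eps_1(R,m,E,P)>0$ such that, for smooth solutions and as long as \eqref{standing} holds,
\begin{equation}\label{late}
\cD(v(t_2))+\nu^{-1}\leq\eps_1\quad\Longrightarrow\quad\int_{t_2}^t\|\nabla v\|_2^4\,ds\leq\frac12\cdotp
\end{equation}
Indeed, while this integral is at most $1$, \eqref{H1} and \eqref{basic} bound it by $C\eps_1$.

If $T<\infty$, we put $T_1:=T$. If $T=\infty$, we take $T_1>t_0$ so large that \eqref{basic} provides some $t_2\leq T_1$ with $\cD(v(t_2))\leq\eps_1/2$. In both cases we fix $T_2\in(T_1,T^*)$. We shall use Proposition \ref{p:rel} on $[0,T_2]$, with $r=p$ on $(0,t_0)$ and $r=2$ on $(t_0,T_2)$. The function $k$ is integrable by \eqref{classA} and \eqref{kB}.

\subsubsection*{Step 2. Approximation}
Fix $\nu$, and take smooth pressure laws $P_n$ with $P_n'>0$ and $P_n\to P$ in $C^1_{loc}([0,\infty))$. Let $v_0^n$ be mollifications of $v_0$. In case II, $\rho_0^n$ is as in Section~\ref{s:layer}.

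In case I, take positive $h_n\to0$ with $h_n\leq T_2-T_1$. Mollifying $\eta(h_n)$ and taking a convex combination with the constant $\rho^*$, we get a smooth $\rho_0^n$ with
$$0<\rho_0^n\leq\rho^*,\qquad\langle\rho_0^n\rangle\geq\langle\rho_0\rangle,\qquad\|\rho_0^n-\eta(h_n)\|_3\leq h_n.$$
Then $\rho_0^n\to\rho_0$ in $L_2$ and $\cD(v_0^n)\leq\cD(v_0)$. By \eqref{classA},
\begin{equation}\label{E0}
\|\sqrt{\rho_0^n}\,(v_0^n-u(h_n))\|_2^2+h_n^{-3/2}\|\rho_0^n-\eta(h_n)\|_{W^{-1}_3}^2\longrightarrow d_0^2.
\end{equation}

For large $n$, let $(\rho,v)$ be the maximal smooth solution with pressure $P_n$ and data $(\rho_0^n,v_0^n)$. We have $S(0,t_0)\leq\Lambda_0$ for some $\Lambda_0$ independent of $n$ and of large $\nu$; in case II this is due to Proposition \ref{p:Lp}. Set
$$\Lambda:=\Lambda_0+8\int_{t_0}^{T_2}\|\nabla u\|_2^4\,dt+2.$$
Let $T_\sharp>t_0$ be the supremum of the times $t\leq T$ such that the solution exists on $[0,t]$ and
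\begin{equation}\label{boot}
\rho\leq R\ \hbox{ on }[0,t]\andf S(0,t)\leq\Lambda.
\end{equation}
We are going to improve both inequalities on $[0,T_\sharp)$.

\subsubsection*{Step 3. Bounds for the density}
For $t_0\leq t<T_\sharp$, Proposition \ref{p:H1} gives
\begin{equation}\label{Dbound}
\cD(v(t))\leq C_\Lambda\bigl(1+\cD(v_0)\bigr)\ \hbox{ in case I},\qquad\cD(v(t))\leq C_\Lambda T_0^{-1}\ \hbox{ in case II}.
\end{equation}
We use \eqref{J2} after time $t_0$ and \eqref{Lp} before. This yields \eqref{J3} with $B$ independent of $\nu$ and $n$. If $\nu$ is large, Proposition \ref{p:dens} gives $\rho\leq R'<R$ on $[0,T_\sharp)$, and also $\rho\geq\rho_*/2$ in case II.

\subsubsection*{Step 4. Bound for the Serrin norm}
In case I, let $w:=v-u(\cdot+h_n)$. By Proposition \ref{p:rel} and \eqref{E0}, for large $n$ and $t<\min(T_\sharp,T_1)$,
$$\int_0^t\|\nabla w\|_2^2\,ds\leq C(d_0^2+\nu^{-1}).$$
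In case II, let $w:=v-u$. Given $\eps>0$, we apply Proposition \ref{p:rel} to $(\rho,v)(h+\cdot)$, where $\tau$ and $h$ come from Proposition \ref{p:layer}. If $\nu$ and $n$ are large in terms of $\eps$, we get for $h\leq t<\min(T_\sharp,T_1)$,
\begin{multline}\label{relB}
\|w(t)\|_2^2+\|(\rho-\eta)(t)\|_{W^{-1}_3}^2+\int_h^t\|\nabla w\|_2^2\,ds\\
\leq C\eps+\frac C\nu\int_{\tau/2}^{T_2}\bigl(1+\|\Pi\|_2^2\bigr)ds\leq2C\eps,
\end{multline}
where $C$ is independent of $\eps$. In both cases,
$$\int_{t_0}^t\|\nabla v\|_2^4\,ds\leq8\int_{t_0}^{T_2}\|\nabla u\|_2^4\,ds+8\sup_{[t_0,t]}\|\nabla w\|_2^2\int_{t_0}^t\|\nabla w\|_2^2\,ds.$$
By \eqref{Dbound}, the last term is at most $C_\Lambda\eps_0$ in case I, and at most $C_\Lambda T_0^{-1}\eps$ in case II. We fix $\eps_0$, respectively $\eps$, so that it is at most $1$. Using \eqref{late} if $T_\sharp>T_1$, we conclude that
$$S(0,t)\leq\Lambda_0+\int_{t_0}^t\|\nabla v\|_2^4\,ds\leq\Lambda-\frac12\quad\hbox{for }\ t_0\leq t<T_\sharp.$$
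Both inequalities in \eqref{boot} are thus strictly improved. By Proposition \ref{p:cont}, $T_\sharp=T$ and the solution exists on $[0,T]$. The conditions imposed on $\nu$ do not depend on $n$.

\subsubsection*{Step 5. Removing the regularization}
We keep $\nu$ fixed and denote the above solutions by $(\rho^n,v^n)$. Let $0<h<T'\leq T$ be finite. The sequence $v^n$ is bounded in $L_\infty(0,T';L_2)\cap L_2(0,T';H^1)$. We apply Propositions \ref{p:H1} and \ref{p:cont} from time $h/2$. They show that $v^n$ is bounded in $L_\infty(h,T';H^1)$, and that $\nabla V^n$ and $\dot v^n$ are bounded in $L_2(h,T';H^1)$. Hence $v^n_t$ is bounded in $L_2(h,T';L_2)$.

Up to extraction, $v^n\to v$ in $\cC([h,T'];L_2)$ for all $h$, and thus in $L_2(Q_{T'})$. Also, $\rho^n\to\rho$ in $\cC([0,T'];H^{-1})$ and weakly-$*$ in $L_\infty$. The limit solves the mass equation. By \cite{DL,Lions} it is a renormalized solution, and $\rho\in\cC([0,T'];L_2)$.

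Strong convergence of the density follows from the argument of P.-L.~Lions \cite{Lions}. Integrating the equations for $\rho^n\log\rho^n$ and $\rho\log\rho$, we find
$$\int_{\T^3}\bigl(\rho^n\log\rho^n-\rho\log\rho\bigr)(t)\,dx=-\frac1\kappa\int_{Q_t}(\rho^n-\rho)\bigl(F^n+P(\rho^n)-P(\rho)\bigr)+o(1).$$
The term with $F^n$ tends to zero, because $F^n$ is bounded in $L_2(Q_{T'})$ and in $L_2(h,T';H^1)$ for each $h$. As $P$ is increasing, the upper limit of the left-hand side is nonpositive. By uniform convexity of $s\log s$ on $[0,R]$, $\rho^n(t)\to\rho(t)$ in $L_2$ for every $t$.

So $(\rho,v)$ is a regular solution. The bounds \eqref{boundsA} and \eqref{boundsB} follow by lower semicontinuity from Steps 3 and 4, Proposition \ref{p:H1}, \eqref{Lp} and the embedding $H^1\hookrightarrow L_p$.

\subsubsection*{Step 6. The incompressible limit}
Now that the approximate solutions exist on $[0,T]$, Proposition \ref{p:rel} applies up to any finite $T'\leq T$. In case I, letting $n\to\infty$ gives \eqref{rate}. If $\rho_0\in W^1_3$, then $\eta\in L_\infty(0,T';W^1_3)$. With $w=v-u$, the bounded function $\delta=\rho-\eta$ satisfies $\delta_t+v\cdot\nabla\delta=-\rho\div w-w\cdot\nabla\eta$. As $\div v=\div w$, we get $\frac d{dt}\|\delta\|_2^2\lesssim\|\delta\|_2\|w\|_{H^1}$, which gives the last assertion of Theorem \ref{th:1}.

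In case II, \eqref{relB} passes to the limit on $[\tau,T']$, and $\eps>\tau$ is arbitrary. This proves the convergence of $v_\nu$. On $[0,\tau]$ we have $\|\rho_\nu-\eta\|_{W^{-1}_3}\lesssim\tau$, so that $\rho_\nu\to\eta$ in $\cC([0,T'];W^{-1}_3)$. Finally,
$$\|(\rho_\nu-\eta)(t)\|_2^2=-\int_{Q_t}\rho_\nu^2\div v_\nu-2\int_{\T^3}\eta(\rho_\nu-\eta)(t)\,dx.$$
The first term is $O(\nu^{-1/2})$. The second one tends to zero uniformly in $t$, since $\eta([0,T'])$ is compact in $L_2$. Theorems \ref{th:1} and \ref{th:2} are proved.\qed

\begin{proof}[Proof of Proposition \ref{p:strong}]
The approximate data of Step 2 are bounded in $W^1_q\times H^1$; in case I this uses $\nabla u\in L_1(0,T_2;L_\infty)$. The regularity thus follows from Propositions \ref{p:H1} and \ref{p:cont}.

Let $(\rho_i,v_i)$, $i=1,2$, be two such solutions, and put $\delta:=\rho_2-\rho_1$, $w:=v_2-v_1$. From $\delta_t+\div(\delta v_2)=-\div(\rho_1w)$, we get $\|\delta(t)\|_2\leq Ct^{1/2}\|w\|_{L_2(0,t;H^1)}$. As in Section \ref{s:rel}, for $t>0$,
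$$\frac12\frac d{dt}\|\sqrt{\rho_2}\,w\|_2^2+\cD(w)\leq\|\nabla v_1\|_\infty\|\sqrt{\rho_2}\,w\|_2^2+C\|\delta\|_2\bigl(1+\|\dot v_1\|_6\bigr)\|w\|_{H^1}.$$
By \eqref{energy} and the weak continuity of the momentum, $\sqrt{\rho_i}\,(v_i-v_0)\to0$ in $L_2$ as $t\to0$. As $v_i$ is bounded in $H^1$ and $\delta\to0$ in $L_2$, we infer that $\sqrt{\rho_2}\,w\to0$. Since $\sqrt t\,\dot v_1\in L_2(0,T';L_6)$, Gronwall's lemma applies to $\sup_{[0,t]}\|\sqrt{\rho_2}\,w\|_2^2+\int_0^t\cD(w)\,ds$. Hence $w=0$ and $\delta=0$.
\end{proof}

\section{The optimality issue}

This section proves Proposition \ref{p:sharp}.

\subsubsection*{Proof of (a)}
Take
$$\rho_0(x):=2+\sum_{j\geq1}j^{-2}\cos(2\pi2^jx_1)\andf w_0(x):=\sin(2\pi x_2)\,e_2.$$
Put $N:=2^k=\nu^{1/2}$, $a:=k^{-2}$, $\eps:=\nu^{-\alpha}$, $\tau:=L/\nu$ and $\Lambda:=\int_0^\tau\|\nabla v\|_2^4\,dt$. Below, $C$ is independent of $L$ and $k$, and $k$ is large in terms of $L$.

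The renormalized mass equation gives $\int e(\rho_0)-\int e(\rho(t))=\int_{Q_t}P(\rho)\div v$. Hence \eqref{energy} implies, for $t\leq\tau$,
\begin{equation}\label{kin}
\|\sqrt\rho\,v(t)\|_2^2+\int_0^t\cD(v)\,ds\leq C(\eps^2+\tau\nu^{-1})\leq C\eps^2.
\end{equation}
We test the momentum equation by the solenoidal field
$$\Psi:=\cos(2\pi Nx_1)\sin(2\pi x_2)\,e_2-N^{-1}\sin(2\pi Nx_1)\cos(2\pi x_2)\,e_1.$$
As $\int\rho_0v_0\cdot\Psi\,dx=\eps a/4$, we get for $t\leq\tau$,
\begin{equation}\label{lower}
\frac{\eps a}4\leq\int\rho v(t)\cdot\Psi\,dx+CN\tau^{3/4}\Lambda^{1/4}+CN\tau\eps^2.
\end{equation}
By \eqref{kin}, $\|\rho(t)-\rho_0\|_{H^{-1}}\leq C\tau\eps$ and $\|v\cdot\Psi\|_{H^1}\leq CN(\eps+\|\nabla v\|_2)$. Moreover, $\rho_0\Psi-\frac a2w_0$ is bounded and has only $x_1$-frequencies of modulus at least $N/2$. Since $w_0$ is a gradient, it follows that
$$\int\rho v\cdot\Psi\,dx\leq Ca\|\div v\|_2+CN^{-1}\|\nabla v\|_2+CN\tau\eps\bigl(\eps+\|\nabla v\|_2\bigr).$$
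We insert this in \eqref{lower} and average over $(0,\tau)$. The mean of $\|\div v\|_2$ is at most $C\eps L^{-1/2}$ by \eqref{kin}, and the mean of $\|\nabla v\|_2$ is at most $(\Lambda/\tau)^{1/4}$. Thus
$$\frac{\eps a}4\leq CL^{-1/2}\eps a+C_L\bigl(\nu^{-1/4}\Lambda^{1/4}+\nu^{-1/2}\eps^2\bigr).$$
Choosing $L$ large, and then $k$ large, gives $\Lambda\geq c\,\nu\eps^4a^4$, as claimed.

\subsubsection*{Proof of (b)}
We use the checkerboard singularity of R.~B.~Kellogg \cite{Kel}. Let $\rho_0=1$ where $\sin(2\pi x_1)\sin(2\pi x_2)>0$, and $\rho_0=14$ elsewhere. Define $\lambda\in(0,1)$ by $\tan(\lambda\pi/4)=14^{-1/2}$. Since $\cot^2(\pi/12)=7+4\sqrt3<14$, we have $\lambda<1/3$. In polar coordinates $(r,\vartheta)$ for $(x_1,x_2)$, set $\psi:=r^\lambda\Theta(\vartheta)$, where $\Theta(\vartheta+\pi)=-\Theta(\vartheta)$ and
$$\Theta=\cos\bigl(\lambda(\vartheta-\tfrac\pi4)\bigr)\ \hbox{ on }[0,\tfrac\pi2],\qquad\Theta=\sqrt{14}\,\sin\bigl(\lambda(\tfrac{3\pi}4-\vartheta)\bigr)\ \hbox{ on }[\tfrac\pi2,\pi].$$
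Both $\Theta$ and $\Theta'/\rho_0$ are continuous. Hence $\div(\rho_0^{-1}\nabla\psi)=0$ for $r<1/2$. Also, $|\nabla\psi|$ is comparable to $r^{\lambda-1}$, which is locally in $L_2$ but not in $L_3$.

Let $\chi(r)$ be a cut-off function supported in $r<1/2$ and equal to $1$ near $0$. Put $b:=\rho_0^{-1}\nabla(\chi\psi)$. As $\nabla\chi$ is tangent to the interfaces, $\div b=\rho_0^{-1}(2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi)$ is bounded. So $v_0:=\cQ b$ belongs to $W^1_s$ for all finite $s$, while \eqref{proj} gives $u_0=v_0-b\notin L_3$.

Assume that $v_\nu$ is bounded in $L_\infty(0,\tau;L_3)$ along a sequence $\nu\to\infty$. Up to extraction, $v_\nu\rightharpoonup u$ in $L_2(0,\tau;H^1)$ and $\rho_\nu\to\eta$ in $\cC([0,\tau];H^{-1})$, so that $\rho_\nu v_\nu\rightharpoonup\eta u$. The field $u$ is solenoidal and lies in $L_\infty(0,\tau;L_3)$, and $\eta\in\cC([0,\tau];L_2)$ by \cite{DL}. The momentum equation yields $\|\cP(\eta u)(t)-\cP(\rho_0v_0)\|_{H^{-3}}\leq Ct^{1/2}$ for almost all $t$. Along suitable times $t\to0$, $u(t)$ therefore has a weak limit in $L_3$ that satisfies \eqref{proj}. This limit must be $u_0$, a contradiction.\qed

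\section{The limit of weak solutions}

We finally prove Theorem \ref{th:3}. Fix $T<\infty$; a diagonal extraction covers all $T$. By \eqref{energy}, $\rho_\nu$ is bounded in $L_\infty(0,T;L_\gamma)$, $\sqrt{\rho_\nu}\,v_\nu$ is bounded in $L_\infty(0,T;L_2)$, and $\div v_\nu\to0$ in $L_2(Q_T)$. Since
$$\langle\rho_0\rangle|\langle v_\nu\rangle|\leq|\langle\rho_\nu v_\nu\rangle|+C\|\rho_\nu\|_{6/5}\|\nabla v_\nu\|_2,$$
the sequence $v_\nu$ is bounded in $L_2(0,T;H^1)$. We extract a weak limit $u$, which is solenoidal.

By \cite{DL}, the equation $\eta_t+u\cdot\nabla\eta=0$ has a unique renormalized solution with datum $\rho_0$, and $\eta(t)$ is equimeasurable with $\rho_0$. Bounded weak solutions of that equation are unique as well. Let $b\in C^1([0,\infty))$ be constant for large arguments. Then
$$b(\rho_\nu)_t+\div\bigl(b(\rho_\nu)v_\nu\bigr)=\bigl(b(\rho_\nu)-\rho_\nu b'(\rho_\nu)\bigr)\div v_\nu\longrightarrow0\quad\hbox{in }L_2(Q_T).$$
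So $b(\rho_\nu)$ is relatively compact in $\cC([0,T];H^{-1})$, and every limit point solves the transport equation with velocity $u$ and datum $b(\rho_0)$. Hence $b(\rho_\nu)\rightharpoonup b(\eta)$. The same holds for $b^2$, so the convergence is strong in $L_2(Q_T)$. Therefore $\rho_\nu\to\eta$ in measure, and thus in $L_s(0,T;L_r)$ for all $s<\infty$ and $r<\gamma$. As $\gamma>3/2$, it follows that $\sqrt{\rho_\nu}\,v_\nu\rightharpoonup\sqrt\eta\,u$ and $\rho_\nu v_\nu\rightharpoonup\eta u$.

The momentum is bounded in $L_\infty(0,T;L_{2\gamma/(\gamma+1)})$, and $L_{2\gamma/(\gamma+1)}$ is compactly embedded in $H^{-1}$. Applying $\cP$ to the momentum equation removes both the pressure and the volume viscosity. Hence $\cP(\rho_\nu v_\nu)_t$ is bounded in $L_2(0,T;H^{-3})$, and $\cP(\rho_\nu v_\nu)\to\cP(\eta u)$ in $L_2(0,T;H^{-1})$ by the Aubin-Lions lemma. Since $\cQ v_\nu\to0$ in $L_2(0,T;H^1)$,
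$$\int_{Q_T}\rho_\nu|v_\nu|^2=\int_{Q_T}\cP(\rho_\nu v_\nu)\cdot v_\nu+\int_{Q_T}\rho_\nu v_\nu\cdot\cQ v_\nu\longrightarrow\int_{Q_T}\eta|u|^2.$$
Thus $\sqrt{\rho_\nu}\,v_\nu$ converges strongly in $L_2(Q_T)$. We can then pass to the limit in the momentum equation tested on solenoidal fields.

Finally, along a further subsequence, Fatou's lemma gives for almost all $t$,
$$\liminf\int e(\rho_\nu(t))\,dx\geq\int e(\eta(t))\,dx=\int e(\rho_0)\,dx.$$
The potential energies therefore drop out in the limit of \eqref{energy}, which leaves the stated energy inequality.\qed

\end{document}
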